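\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,enumitem}

\setlist[enumerate]{nosep}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\mathfrak}
\newcommand{\sca}{\mathrm{s}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\title{Completeness and symmetry of homogeneous $\epsilon$-K\"ahler and
$\epsilon$-quaternion K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

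\begin{document}

\maketitle

\begin{abstract}
  We classify the geodesically complete homogeneous para-quaternion
  K\"ahler manifolds (of dimension at least eight) and para-K\"ahler
  Einstein manifolds with non-zero scalar curvature, making no
  assumption on the group or its isotropy.  The former are symmetric
  spaces.  The latter are, up to covering, products of explicit
  adjoint orbits of simple Lie groups.  For non-zero scalar curvature
  and in every signature, we also show that homogeneous
  pseudo-quaternion K\"ahler manifolds of reductive groups are
  symmetric, and that closed locally homogeneous pseudo- or
  para-quaternion K\"ahler manifolds are locally symmetric.
\end{abstract}

\noindent\emph{MSC2020:} Primary 53C30, Secondary 53C26, 53C35, 53C50.

\noindent\emph{Key words and phrases:} para-K\"ahler, para-quaternion
K\"ahler, pseudo-quaternion K\"ahler, homogeneous space, geodesic
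completeness.

\tableofcontents

\section{Introduction}

The theory of Ambrose and Singer \cite{AS} describes a homogeneous
Riemannian manifold by a tensor field, and it extends to reductive
homogeneous spaces of any signature \cite{GO}.  An indefinite
homogeneous metric, however, need not be geodesically complete.
Luj\'an and Swann \cite{LS} showed that this failure is systematic for
the non-degenerate structures of linear type in pseudo-K\"ahler,
para-K\"ahler, pseudo-quaternion K\"ahler and para-quaternion K\"ahler
geometry: such a structure forces the manifold to be locally a space
form, and forces it to be incomplete unless the metric is definite.
Behind this lies the general question of which homogeneous manifolds
in these geometries are complete.

For definite quaternion K\"ahler metrics of non-zero scalar curvature
the homogeneous examples are all known.  The compact ones are Wolf
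spaces \cite{A1}, those with a unimodular transitive group are
symmetric \cite{AC1}, and the non-compact ones are Alekseevskii's
solvmanifolds \cite{A2,BL}, many of which are not symmetric.  For
metrics with signature, the symmetric spaces are classified in
\cite{AC2} (see also \cite{DJS}), and the homogeneous para-K\"ahler
Einstein manifolds of semisimple groups in \cite{HDKN,AMT}.  There are
many further homogeneous examples, obtained from extended Poincar\'e
algebras \cite{Cor} or from the c-map \cite{CDMV}.  We are not aware of
an earlier classification that allows an arbitrary transitive group.

In this paper we answer the question in both para-geometries, for
Einstein metrics of non-zero scalar curvature.  A complete homogeneous
para-quaternion K\"ahler manifold is a symmetric space
(Theorem~\ref{thm:pqk}), so there are no complete analogues of the
non-symmetric Alekseevskii spaces.  A homogeneous para-K\"ahler
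Einstein manifold is complete exactly when it is, up to covering, a
product of adjoint orbits from a short explicit list
(Theorem~\ref{thm:pk}).  In both cases null completeness already
implies completeness, and forces every transitive group to be
semisimple.  Two further results need no completeness.  A homogeneous
pseudo-quaternion K\"ahler manifold is symmetric as soon as the Lie
algebra of the group has a non-zero quadratic Casimir element
(Theorem~\ref{thm:casimir}).  A closed locally homogeneous pseudo- or
para-quaternion K\"ahler manifold is locally symmetric
(Theorem~\ref{thm:closed}).  The latter cannot be reduced to the
complete case, since completeness of closed manifolds is a difficult
problem even for locally symmetric metrics \cite{Tho,DGH}.  We do not
decide whether every complete homogeneous pseudo-quaternion K\"ahler
manifold of indefinite signature is symmetric.

Our main tool is the moment map of Galicki and Lawson \cite{GL}.  Its
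relation to invariant functions and adjoint orbits was developed by
Swann \cite{Sw1,Sw2}.  The key observation here is that along certain
null geodesics the relevant components of Killing fields and of their
moment maps are affine functions of the parameter.  Completeness lets
us travel to their zeros, and homogeneity makes those zeros impossible.
This is close in spirit to Pukanszky's condition in the orbit method.
For closed manifolds we use Bott's vanishing theorem \cite{Bott}
instead.

Section~\ref{sec:prelim} fixes notation and collects the identities
satisfied by moment maps.  Section~\ref{sec:casimir} shows how a
Casimir element produces geodesic symmetries.
Section~\ref{sec:complete} contains the two classifications of complete
homogeneous spaces, and Section~\ref{sec:closed} treats closed
manifolds.

\section{Preliminaries}
\label{sec:prelim}

Throughout, \( (M,g) \) is a connected pseudo-Riemannian Einstein
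manifold with scalar curvature \( \sca\neq0 \), and
\( R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]} \).  For a Killing field
\( X \) the endomorphism \( \nabla X\colon v\mapsto\nabla_vX \) is skew
and satisfies Kostant's formula
\begin{equation}\label{eq:kostant}
  \nabla_v(\nabla X)=R(v,X).
\end{equation}
Thus \( X \) is determined by the values of \( X \) and \( \nabla X \)
at one point.  Also \( g(X,\dot\gamma) \) is constant along each
geodesic \( \gamma \).  We call \( M \) \emph{null complete} if all its
null geodesics are defined on \( \R \).

\begin{definition}
  An \emph{infinitesimal automorphism} is a Killing field preserving
  the structure \( J \) or \( Q \) defined below.  A Lie algebra
  \( \f g \) of infinitesimal automorphisms is \emph{transitive} if its
  values span every tangent space.  The manifold is \emph{homogeneous}
  if a connected Lie group \( G \) of automorphisms acts transitively
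  and effectively.  It is \emph{locally homogeneous} if its universal
  cover carries a transitive algebra.
\end{definition}

No reductivity of \( G/H \) is assumed.  Recall that a Lie algebra
which is not semisimple has a non-zero abelian ideal invariant under
all automorphisms, namely the last non-zero term of the derived series
of its radical.

\subsection{\( \e \)-K\"ahler geometry}

An \emph{\( \e \)-K\"ahler structure} is a parallel skew endomorphism
\( J \) with \( J^2=\e \).  It is pseudo-K\"ahler for \( \e=-1 \) and
para-K\"ahler for \( \e=1 \).  In the second case the eigenbundles
\( T^\pm \) of \( J \) are parallel, null, and dual to each other.  The
Einstein condition reads
\begin{equation}\label{eq:ricci}
  \Tr\bigl(R(u,v)|_{T^+}\bigr)=\kappa\,g(Ju,v),
\end{equation}
where \( \kappa \) is a non-zero multiple of \( \sca \).  If \( X \) is
an infinitesimal automorphism, then \( \nabla X \) preserves
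\( T^\pm \), and we put \( m_X=\Tr(\nabla X|_{T^+}) \).  By naturality
and \eqref{eq:kostant}, for a second infinitesimal automorphism
\( W \),
\begin{equation}\label{eq:m}
  dm_X(v)=\kappa\,g(Jv,X),\qquad m_{[W,X]}=dm_X(W).
\end{equation}

\subsection{\( \e \)-quaternion K\"ahler geometry}

Let \( \dim M=4n\geqslant8 \).  An \emph{\( \e \)-quaternion K\"ahler
structure} is a parallel subbundle \( Q\subset\f{so}(TM) \) with local
bases satisfying \( J_a^2=\e_a \) and \( J_1J_2=-J_2J_1=J_3 \).  It is
pseudo-quaternion K\"ahler for \( \e=(-1,-1,-1) \) and para-quaternion
K\"ahler for \( \e=(-1,1,1) \).  Define an invariant inner product on
\( Q \) by
\begin{equation*}
  JJ'+J'J=-2\inp J{J'}.
\end{equation*}
It is positive definite in the first case.  In the second it has signs
\( (+,-,-) \) and \( Q_x\cong\f{sl}(2,\R) \).

The normaliser of \( Q \) in \( \f{so}(TM) \) is the direct sum of
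\( Q \) and its centraliser.  The curvature takes values in this
normaliser, and the decomposition of \( R \) in \cite{AC2} shows that
its \( Q \)-component satisfies
\begin{equation}\label{eq:RQ}
  \inp{R^Q(u,v)}J=\kappa\,g(Ju,v),\qquad J\in Q,
\end{equation}
where again \( \kappa \) is a non-zero multiple of \( \sca \).  For an
infinitesimal automorphism \( X \) write
\begin{equation*}
  \nabla X=A_X+\mu_X,\qquad \mu_X\in Q,\quad [A_X,Q]=0.
\end{equation*}
The section \( \mu_X \) is the \emph{moment map} of \( X \).

\begin{lemma}\label{lem:mu}
  Let \( X,W \) be infinitesimal automorphisms and \( J\in Q \).
  \begin{enumerate}
  \item \( \inp{\nabla_v\mu_X}J=\kappa\,g(Jv,X) \).  In particular
    \( X=0 \) if \( \mu_X \) vanishes on an open set.
  \item \( \mu_{[W,X]}=L_W\mu_X=\nabla_W\mu_X-[\mu_W,\mu_X] \).
  \item If \( N\in Q \) and \( Nv=0 \), then
    \( N\nabla_vX=-2\inp{\mu_X}N\,v \).
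  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (a) is the \( Q \)-component of \eqref{eq:kostant}.  Part (b) is
  the \( Q \)-component of \( \nabla[W,X]=L_W(\nabla X) \), since
  \( L_W=\nabla_W-[\nabla W,\cdot\,] \) on endomorphisms.  For (c), we
  have \( N\nabla_vX=A_XNv+N\mu_Xv=(N\mu_X+\mu_XN)v \).
\end{proof}

In the para-quaternion case let \( N\in Q_x \) be non-zero with
\( N^2=0 \).  Then \( \ker N=\operatorname{im}N \) is a null subspace
of dimension \( 2n \).  Moreover \( N^\perp\subset Q_x \) is a Borel
subalgebra, and \( [N^\perp,N]\subset\R N \).

\section{Casimir elements and symmetric spaces}
\label{sec:casimir}

Let \( \f g \) be a transitive algebra on an \( \e \)-quaternion
K\"ahler manifold.  A \emph{Casimir element} is a non-zero
\( \ad \)-invariant tensor \( C\in S^2\f g \).  Write
\( C=\sum_i\eta_iX_i\otimes X_i \), with the \( X_i \) linearly
independent and \( \eta_i=\pm1 \), and put \( \mu_i=\mu_{X_i} \).
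Define a self-adjoint endomorphism of \( Q \) by
\begin{equation*}
  qJ=\sum_i\eta_i\inp{\mu_i}J\mu_i.
\end{equation*}
By Lemma~\ref{lem:mu}(b), \( q \) is \( \f g \)-invariant, so its
conjugacy class does not depend on the point.  For \( J\in Q_x \) we
also consider the Killing field
\begin{equation}\label{eq:XJ}
  X^J=\sum_i\eta_i\inp{\mu_i(x)}JX_i\in\f g,
\end{equation}
whose moment map at \( x \) is \( qJ \).

\begin{proposition}\label{prop:casimir}
  Suppose that \( q \) is diagonalisable over \( \C \).  Then for each
  \( x\in M \) and each \( J\in Q_x \) with \( J^2=-1 \) there is
  \( X\in\f g \) with \( X(x)=0 \) and \( (\nabla X)_x=J \).  In
  particular \( M \) is locally symmetric.  If \( \f g \) comes from a
  transitive group, then \( M \) is a symmetric space.
\end{proposition}

\begin{proof}
  Let \( Y\colon Q\to TM \) be the bundle map \( Y(J)=X^J(x) \).
  Lemma~\ref{lem:mu}(a) gives
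  \begin{equation}\label{eq:dq}
    \inp{(\nabla_vq)J}{J'}
    =\kappa\,g(Jv,Y(J'))+\kappa\,g(J'v,Y(J)).
  \end{equation}
  Choose \( W\in\f g \) with \( W(x)=v \).  Invariance of \( q \) means
  that \( \nabla_vq=[\ad\mu_W,q] \).  As \( q \) is self-adjoint,
  \( \inp{(\nabla_vq)J}J=0 \) for each eigenvector
  \( J\in Q_x\otimes\C \) of \( q \).  There is an orthonormal basis of
  eigenvectors, and its members are invertible.  Hence \eqref{eq:dq}
  shows that \( Y=0 \), and then that \( \nabla q=0 \).  So \( q \)
  commutes with all \( \ad R^Q(u,v) \).  The elements \( R^Q(u,v) \)
  span \( Q \) by \eqref{eq:RQ}, and therefore \( q=c\cdot\mathrm{id} \)
  for a constant \( c \).

  Put \( Pv=\sum_i\eta_ig(v,X_i)X_i \), a symmetric endomorphism of
  \( TM \).  Differentiating \( Y=0 \) at \( x \), we obtain
  \begin{equation*}
    \kappa PJ+A_{X^J}+cJ=0\qquad\text{for all }J\in Q_x.
  \end{equation*}
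  Thus \( PJ \) is skew, which says that \( P \) commutes with \( Q \).
  For \( J \) non-null choose an invertible \( J'\in Q_x \)
  anticommuting with \( J \).  Then \( A_{X^J}=-(\kappa P+c)J \) both
  commutes and anticommutes with \( J' \), so it vanishes.  By
  linearity,
  \begin{equation*}
    X^J(x)=0,\qquad(\nabla X^J)_x=cJ\qquad\text{for all }J\in Q_x.
  \end{equation*}
  If \( c=0 \), then every \( X^J \) is zero.  By \eqref{eq:XJ} all
  \( \mu_i \) vanish, so all \( X_i \) vanish, contrary to
  \( C\neq0 \).  Hence \( c\neq0 \) and we may take \( X=X^J/c \).

  When \( J^2=-1 \), the time \( \pi \) flow of \( X \) is an isometry
  defined near \( x \), fixing \( x \), with differential
  \( \exp(\pi J)=-1 \).  This gives \( \nabla R=0 \).  If \( \f g \)
  comes from a group, this isometry is globally defined.
\end{proof}

\begin{theorem}\label{thm:casimir}
  Let \( M=G/H \) be a homogeneous pseudo-quaternion K\"ahler manifold
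  of any signature, with \( \sca\neq0 \) and \( \dim M\geqslant8 \).
  If \( \f g \) has a Casimir element, then \( M \) is a symmetric
  space, and so is complete.  This applies when \( \f g \) is
  reductive, has a simple ideal, has non-zero centre, or carries an
  invariant non-degenerate symmetric bilinear form.
\end{theorem}

\begin{proof}
  The inner product on \( Q \) is definite, so \( q \) is
  diagonalisable and Proposition~\ref{prop:casimir} applies.
\end{proof}

\begin{remark}\label{rem:null}
  In the para-quaternion case \( q \) may fail to be diagonalisable.
  Its nilpotent part is then real, self-adjoint and non-zero.  As
  \( Q \) has rank three, the last non-zero power of this nilpotent
  part has rank one and square zero.  Its image is a null line
  subbundle of \( Q \), canonically determined by \( C \).
\end{remark}

\section{Homogeneous models and completeness}
\label{sec:complete}

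\subsection{Para-quaternion K\"ahler case}

\begin{lemma}\label{lem:travel}
  Let \( M \) be a null complete para-quaternion K\"ahler manifold and
  \( X \) an infinitesimal automorphism.  Let \( N_0\in Q_x \) satisfy
  \( N_0^2=0 \) and \( m=\inp{\mu_X}{N_0}\neq0 \).  Then there are
  \( y\in M \) and \( N\in Q_y \) with \( N^2=0 \) such that:
  \begin{enumerate}
  \item \( NX(y)=0 \);
  \item \( \inp{\mu_W(y)}N=\inp{\mu_W(x)}{N_0} \) for every
    infinitesimal automorphism \( W \);
  \item if \( W \) is an infinitesimal automorphism with
    \( NW(y)=0 \), then at \( y \)
    \begin{equation}\label{eq:key}
      N[W,X]=-2m\,W+2\inp{\mu_W}NX.
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let \( \gamma \) be the geodesic with \( \dot\gamma(0)=N_0X(x) \).
  It is null or constant, so it is defined on \( \R \).  Let \( N_t \)
  be the parallel transport of \( N_0 \).  Then
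  \( N_t\dot\gamma=0 \), and by Lemma~\ref{lem:mu}(a) each function
  \( \inp{\mu_W}{N_t} \) is constant along \( \gamma \).
  Lemma~\ref{lem:mu}(c) gives
  \( \nabla_{\dot\gamma}(N_tX)=-2m\dot\gamma \), whence
  \begin{equation*}
    N_tX(\gamma(t))=(1-2mt)\,\dot\gamma(t).
  \end{equation*}
  Taking \( t=1/(2m) \) proves (a) and (b).  For (c), apply
  Lemma~\ref{lem:mu}(c) to both terms of
  \( [W,X]=\nabla_WX-\nabla_XW \).
\end{proof}

\begin{theorem}\label{thm:pqk}
  Let \( M \) be a null complete para-quaternion K\"ahler manifold with
  \( \sca\neq0 \) and \( \dim M=4n\geqslant8 \), and let \( \f g \) be a
  transitive algebra.  Then \( \f g \) is semisimple and \( M \) is
  locally symmetric.  In particular, for a homogeneous para-quaternion
  K\"ahler manifold with \( \sca\neq0 \) and dimension at least eight,
  the following are equivalent:
  \begin{enumerate}
  \item \( M \) is complete;
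  \item \( M \) is null complete;
  \item \( M \) is a symmetric space.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Suppose that \( \f a\subset\f g \) is an abelian ideal containing
  \( X\neq0 \).  The section \( \mu_X \) is not identically zero, and
  the nilpotent elements span \( Q \).  So Lemma~\ref{lem:travel}
  applies to \( X \); let \( y \), \( N \) and \( m \) be as there.
  Every vector of \( \ker N \) is the value of some \( W\in\f g \), and
  \( [W,X]\in\f a \).  Therefore \eqref{eq:key} gives
  \begin{equation}\label{eq:span}
    \ker N\subset\R X(y)+N\f a(y).
  \end{equation}
  Let \( \f a_0 \) consist of the \( X'\in\f a \) with
  \( \inp{\mu_{X'}(y)}N=0 \).  Since \( m\neq0 \) we have
  \( \f a=\f a_0\oplus\R X \), and so \( N\f a(y)=N\f a_0(y) \).  For
  \( X',X''\in\f a_0 \), Lemma~\ref{lem:mu}(a) and (b) give, at
  \( y \),
  \begin{equation*}
    \kappa\,g(NX',X'')=\inp{[\mu_{X'},\mu_{X''}]}N=0,
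  \end{equation*}
  because \( [X',X'']=0 \) and \( N^\perp \) is a subalgebra.  Now
  \( g(N\cdot,\cdot) \) is a symplectic form on the
  \( 2n \)-dimensional space \( T_yM/\ker N \), and we have shown that
  the image of \( \f a_0 \) there is isotropic.  Thus
  \( \dim N\f a(y)\leqslant n \).  By \eqref{eq:span},
  \( 2n\leqslant n+1 \), a contradiction.  Hence \( \f g \) is
  semisimple.

  Let \( C \) be the Casimir element given by the Killing form.  We
  claim that \( \inp{qN_0}{N_0}=0 \) for every nilpotent
  \( N_0\in Q_x \).  If not, apply Lemma~\ref{lem:travel} to
  \( X=X^{N_0} \), for which \( m=\inp{qN_0}{N_0} \).  By part (b) of
  that lemma, \( X=X^N \).  Consider \( W\in\f g \) with
  \begin{equation}\label{eq:W}
    NW(y)=0,\qquad\inp{\mu_W(y)}N=0.
  \end{equation}
  Then \( [N,\mu_W(y)]=\lambda N \) for some \( \lambda\in\R \), and
  Lemma~\ref{lem:mu} gives, at \( y \),
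  \begin{equation*}
    \inp{\mu_{[W,X_i]}}N
    =\kappa\,g(NW,X_i)-\inp{[\mu_W,\mu_i]}N=-\lambda\inp{\mu_i}N.
  \end{equation*}
  By the invariance of \( C \),
  \begin{equation*}
    [W,X]=\sum_i\eta_i\inp{\mu_i(y)}N[W,X_i]
    =-\sum_i\eta_i\inp{\mu_{[W,X_i]}(y)}NX_i=\lambda X.
  \end{equation*}
  So \( N[W,X](y)=0 \), and \eqref{eq:key} yields \( W(y)=0 \).  But
  the values of the fields satisfying \eqref{eq:W} fill a subspace of
  \( \ker N \) of dimension at least \( 2n-1 \).  This contradiction
  proves the claim.

  A quadratic form on \( Q_x \) vanishing on the null cone is a
  multiple of the inner product.  Thus \( q \) is a multiple of the
  identity, and Proposition~\ref{prop:casimir} applies.  Symmetric
  spaces are complete, so the equivalences follow.
\end{proof}

\begin{remark}
  The complete homogeneous examples are thus exactly the symmetric
  spaces classified in \cite{AC2,DJS}.  The statement about \( \f g \)
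  has content even when \( M \) is locally symmetric.  For instance,
  the Nomizu algebra of a non-degenerate structure of linear type has a
  non-zero nilpotent ideal \cite[\S5.3]{LS}, so we recover the
  para-quaternion case of \cite[Theorem~5.2]{LS}.
\end{remark}

\subsection{Para-K\"ahler case}

\begin{lemma}\label{lem:pkss}
  On a null complete para-K\"ahler Einstein manifold with
  \( \sca\neq0 \), every transitive algebra \( \f g \) is semisimple.
\end{lemma}

\begin{proof}
  Fix \( o\in M \) and put
  \( \f p^\pm=\{W\in\f g: W(o)\in T^\pm\} \).  The formula
  \( [X,W]=\nabla_XW-\nabla_WX \) shows that these are subalgebras.  It
  also shows that \( X\in\f p^+ \) acts on
  \( \f g/\f p^+\cong T_o^- \) by \( -\nabla X \).  Hence
  \begin{equation}\label{eq:trace}
    m_X(o)=\Tr\bigl(\ad X|_{\f g/\f p^+}\bigr),\qquad X\in\f p^+.
  \end{equation}
  Let \( \f a \) be an abelian ideal.  Its elements satisfy
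  \( (\ad X)^2=0 \), so \( m_X(o)=0 \) for \( X\in\f a\cap\f p^+ \).
  Since \( T^+ \) is dual to \( TM/T^+ \), there is \( v\in T^+_o \)
  with \( \kappa\,g(v,X)=-m_X(o) \) for all \( X\in\f a \).  The null
  geodesic \( \gamma \) with initial velocity \( v \) stays tangent to
  \( T^+ \), and \( g(\dot\gamma,X) \) is constant.  By \eqref{eq:m},
  \begin{equation*}
    m_X(\gamma(t))=(1-t)\,m_X(o),\qquad X\in\f a.
  \end{equation*}
  At \( y=\gamma(1) \) we get \( \kappa\,g(JW,X)=m_{[W,X]}=0 \) for all
  \( W\in\f g \) and \( X\in\f a \).  So every element of \( \f a \)
  vanishes at \( y \).  Then \( \nabla_WX=[W,X]=0 \) at \( y \) as
  well, and \( \f a=0 \).
\end{proof}

We now recall the semisimple models.  Let \( \f g \) be real
semisimple with Killing form \( B \).  Let
\( \f g=\f n^-\oplus\f h\oplus\f n^+ \), where
\( \f h\oplus\f n^\pm \) are opposite parabolic subalgebras and
\( \f h \) contains no ideal of \( \f g \).  Define \( Z\in\f h \) by
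\begin{equation*}
  B(Z,X)=\Tr(\ad X|_{\f n^+}),\qquad X\in\f h.
\end{equation*}
Then \( \ad Z \) is diagonalisable with rational eigenvalues, which are
zero on \( \f h \), positive on \( \f n^+ \) and negative on
\( \f n^- \).  On \( \f m=\f n^+\oplus\f n^- \) put \( J=\pm1 \) on
\( \f n^\pm \) and \( S=J\ad Z \).  The simply-connected space
\( G/H \), with \( J \) and a non-zero multiple of
\( B(S\cdot,\cdot) \), is para-K\"ahler Einstein with \( \sca\neq0 \)
\cite{AMT}.  We denote it by \( M(\f g,\f n^+) \).  It is the product
of the spaces associated with the simple ideals of \( \f g \).

\begin{definition}
  The pair \( (\f g,\f n^+) \) is \emph{short} if, on each simple
  ideal, the eigenvalues of \( \ad Z \) lie in
  \( \{0,\pm a,\pm2a\} \) for some \( a>0 \) depending on the ideal.
\end{definition}

For \( \f g \) simple, \( \f n^+ \) is described by marking simple
restricted roots.  The pair is short in two situations.  Either one
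root is marked, with coefficient \( 1 \) or \( 2 \) in the highest
root; or two roots are marked, both with coefficient \( 1 \), and they
take the same value on \( Z \).

Write a curve in \( G/H \) as \( c(t)H \), with
\( c^{-1}\dot c=\Omega\in\f m \), and put \( p=S\Omega \).  The curve
is a geodesic if and only if its inner products with all Killing fields
from \( \f g \) are constant.  This says that \( \Ad(c)p \) is
constant, that is,
\begin{equation}\label{eq:euler}
  \dot p=[p,S^{-1}p].
\end{equation}
The right hand side lies in \( \f m \), because \( S \) is symmetric
and commutes with \( \ad\f h \).  The geodesic is complete exactly when
this solution is defined on \( \R \).

Fix a Cartan involution \( \theta \) with \( \theta Z=-Z \), and take
restricted roots relative to a maximal split abelian subspace
containing \( Z \).  Suppose that \( \alpha,\beta \) are linearly
independent roots of \( \f n^+ \) such that \( \alpha+\beta \) is a
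root and \( \alpha-\beta \) is not.  Suitably normalised root vectors
\( X_\alpha,X_\beta \) and their images under \( -\theta \) satisfy
Serre's relations.  They generate a split simple algebra
\( \f s(\alpha,\beta) \) of rank two, with simple roots
\( \alpha,\beta \).

\begin{lemma}\label{lem:top}
  If \( \f s(\alpha,\beta) \) has type \( B_2 \), or has type \( A_2 \)
  with \( \alpha(Z)\neq\beta(Z) \), then \( M(\f g,\f n^+) \) is not
  null complete.
\end{lemma}

\begin{proof}
  In type \( B_2 \) let \( \alpha \) be the long root.  Put
  \( a=\alpha(Z) \) and \( b=\beta(Z) \).  For a homomorphism
  \( \sigma\colon\mathbb Z\alpha+\mathbb Z\beta\to\{\pm1\} \), the
  vectors \( F_\gamma=X_\gamma+\sigma(\gamma)\theta X_\gamma \), with
  \( \gamma \) a positive root of \( \f s(\alpha,\beta) \), span a
  subalgebra \( \f k^\sigma\subset\f m \).  It is a real form of
  \( \f{sl}(2,\C) \) in type \( A_2 \), and of \( \f{gl}(2,\C) \) in
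  type \( B_2 \).  We have \( SF_\gamma=\gamma(Z)F_\gamma \).

  The derived algebra of \( \f k^\sigma \) has an orthogonal basis
  \( F_\beta,F_{\alpha+\beta},F' \).  In type \( A_2 \), \( F'=F_\alpha \).
  In type \( B_2 \), \( F'=F_\alpha\pm F_{\alpha+2\beta} \), with the
  two root vectors of equal norm, and the other combination is central.
  Modulo the centre, \( S^{-1} \) multiplies these three vectors by
  \begin{equation*}
    \frac1b,\quad\frac1{a+b},\quad\frac1a\quad(A_2),
    \qquad\qquad
    \frac1b,\quad\frac1{a+b},\quad\frac{a+b}{a(a+2b)}\quad(B_2).
  \end{equation*}
  In each case the three numbers are distinct.  In type \( B_2 \) the
  only possible coincidence is \( b^2=ab+a^2 \), which has no positive
  rational solution.

  Relabel the basis as \( F_1,F_2,F_3 \), so that the corresponding
  numbers satisfy \( w_2>w_1>w_3 \).  Each non-trivial \( \sigma \)
  makes exactly one basis vector compact, and each basis vector arises
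  in this way.  Choose \( \sigma \) so that \( F_1 \) is the compact
  one.  After rescaling,
  \( [F_1,F_2]=F_3 \), \( [F_3,F_1]=F_2 \) and \( [F_2,F_3]=-F_1 \).
  For \( p=\sum_ix_iF_i \), equation \eqref{eq:euler} becomes
  \begin{equation*}
    \dot x_1=c_1x_2x_3,\qquad\dot x_2=c_2x_3x_1,\qquad
    \dot x_3=c_3x_1x_2,
  \end{equation*}
  where \( c_1=w_2-w_3 \), \( c_2=w_1-w_3 \) and \( c_3=w_2-w_1 \) are
  positive.  This system has the solution
  \( x_i=(c_jc_k)^{-1/2}/(1-t) \), \( \{i,j,k\}=\{1,2,3\} \), which
  blows up at \( t=1 \).  The conserved quantity \( B(p,S^{-1}p) \) is
  a multiple of \( (1-t)^{-2} \), so it is zero and the geodesic is
  null.
\end{proof}

\begin{theorem}\label{thm:pk}
  For a homogeneous para-K\"ahler Einstein manifold \( M \) with
  \( \sca\neq0 \), the following are equivalent:
  \begin{enumerate}
  \item \( M \) is complete;
  \item \( M \) is null complete;
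  \item the universal cover of \( M \) is \( M(\f g,\f n^+) \) for a
    short pair \( (\f g,\f n^+) \).
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume (c).  We may take \( \f g \) simple.  Write \( p=p_1+p_2 \)
  with \( Sp_j=ja\,p_j \).  Equation \eqref{eq:euler} reads
  \( \dot p=-[p_1,p_2]/(2a) \), and \( [p_1,p_2] \) lies in the
  \( a \)-eigenspace of \( S \).  So \( p_2 \) is constant and
  \( p_1 \) solves a linear equation.  This proves (a), and (a)
  implies (b).

  Assume (b), and write \( M=G/H \).  By Lemma~\ref{lem:pkss},
  \( \f g \) is semisimple.  Define \( Z_0 \) by
  \( B(Z_0,X)=m_X(o) \).  From \eqref{eq:m},
  \begin{equation}\label{eq:kks}
    B([Z_0,W],X)=\kappa\,g(JW,X)_o.
  \end{equation}
  Hence \( \f h \) is the centraliser of \( Z_0 \), and \( \f p^\pm \)
  are polarisations at \( Z_0 \) with \( \f p^++\f p^-=\f g \) and
  \( \f p^+\cap\f p^-=\f h \).  In a semisimple Lie algebra, two such
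  polarisations are opposite parabolic subalgebras with Levi factor
  \( \f h \) \cite{HDKN}.  Now \eqref{eq:trace} gives \( Z_0=-Z \), and
  \eqref{eq:kks} identifies the universal cover with
  \( M(\f g,\f n^+) \).  Its factors are null complete, so we may
  assume that \( \f g \) is simple.

  Suppose first that the restricted root system is not \( G_2 \).  We
  claim that
  \begin{equation}\label{eq:star}
    \alpha(Z)=\beta(Z)\quad\text{whenever }\alpha,\beta,\alpha+\beta
    \text{ are roots of }\f n^+.
  \end{equation}
  Suppose instead that \( \alpha(Z)>\beta(Z) \).  Then \( \alpha \) and
  \( \beta \) are linearly independent.  If \( \alpha-\beta \) is not a
  root, Lemma~\ref{lem:top} applies to \( \f s(\alpha,\beta) \).  If
  \( \alpha-\beta \) is a root, it is a root of \( \f n^+ \).  Root
  strings through independent roots have length at most three, so
  \( \alpha-2\beta \) is not a root and \( \f s(\alpha-\beta,\beta) \)
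  has type \( B_2 \).  In both cases Lemma~\ref{lem:top} contradicts
  (b), proving \eqref{eq:star}.

  Grade \( \f n^+=\f g_1\oplus\f g_2\oplus\dotsb \) by the sum of the
  coefficients of the marked roots; then \( \f g_1 \) generates
  \( \f n^+ \).  Suppose that
  \( [X_\gamma,[X_\alpha,X_\beta]]\neq0 \) for root vectors in
  \( \f g_1 \).  By \eqref{eq:star},
  \( \gamma(Z)=2\alpha(Z)=2\beta(Z) \).  By the Jacobi identity
  \( \gamma+\alpha \) or \( \gamma+\beta \) is a root, which
  contradicts \eqref{eq:star}.  Thus \( \f g_3=0 \), and at most two
  roots are marked.  If one is marked, the pair is short.  If two are
  marked, both have coefficient \( 1 \) in the highest root.  A root of
  \( \f g_2\neq0 \) is then the sum of two roots of \( \f g_1 \), one
  involving each marked root.  By \eqref{eq:star} the pair is again
  short.

  Finally let the root system be \( G_2 \), with long and short simple
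  roots \( \alpha \) and \( \beta \).  Then \( \f g \) is the split or
  the complex algebra of this type.  If both roots are marked,
  Lemma~\ref{lem:top} applies to \( \f s(\alpha,\alpha+3\beta) \) and
  contradicts (b).  If only \( \alpha \) is marked, the pair is short.
  If only \( \beta \) is marked, then \( M \) is, up to covering, the
  space of pairs of non-orthogonal null lines in the seven-dimensional
  representation, with its two natural foliations.  This is also the
  model of a short pair for \( \f{so}(4,3) \) or \( \f{so}(7,\C) \),
  with \( \f n^+ \) abelian.  The volume forms of the two metrics are
  invariant under \( G \), hence proportional.  The Ricci form
  \eqref{eq:ricci} is determined by the foliations and the volume form,
  so the two Einstein metrics are proportional, and (c) holds.
\end{proof}

\begin{remark}
  For example, take
  \( SL(p+q+r,\R)/S(GL(p,\R)\times GL(q,\R)\times GL(r,\R)) \), with
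  \( p,q,r\geqslant1 \) and \( \f n^+ \) block upper triangular.  The
  two marked roots take values proportional to \( p+q \) and
  \( q+r \) on \( Z \).  So this space is complete if and only if
  \( p=r \).
\end{remark}

\section{Closed locally homogeneous manifolds}
\label{sec:closed}

In this section \( M \) is closed and locally homogeneous, and
\( \f g \) is the algebra of all infinitesimal automorphisms of its
universal cover \( \widetilde M \).  If \( \f g \) is not semisimple,
it has a non-zero abelian ideal \( \f a \) invariant under
\( \pi_1(M) \).  This defines a local system of commuting Killing
fields on \( M \).  We exclude it with the following form of Bott's
vanishing theorem \cite{Bott}.

\begin{lemma}\label{lem:bott}
  Let \( L \) be a holomorphic line bundle over a complex manifold
  \( P \) of dimension \( d \).  Suppose that a local system of abelian
  complex Lie algebras acts holomorphically on \( (P,L) \) by
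  infinitesimal automorphisms.  Assume that the vector fields span a
  subbundle of \( T^{1,0}P \) of constant rank \( k \), and that an
  element whose vector field vanishes at \( z \) acts as zero on
  \( L_z \).  Then \( c_1(L)^{d-k+1}=0 \) in real cohomology.
\end{lemma}

\begin{proof}
  Locally, \( k \) of the vector fields are the coordinate fields
  \( \partial/\partial z_1,\dots,\partial/\partial z_k \), and they
  annihilate a nowhere vanishing holomorphic section \( s \) of
  \( L \).  By the last hypothesis, every element of the local system
  annihilates \( s \).  For two such sections, \( d\log(s/s') \)
  therefore lies in the ideal generated by \( dz_{k+1},\dots,dz_d \).
  Glue the connections making these sections parallel by a partition of
  unity.  The local connection forms lie in the same ideal, and so does
  the curvature.  Its \( (d-k+1) \)-st power is zero.
\end{proof}

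\subsection{\( \e \)-K\"ahler case}

\begin{proposition}
  Let \( M \) be a closed locally homogeneous \( \e \)-K\"ahler Einstein
  manifold with \( \sca\neq0 \).  Then \( \e=-1 \) and \( \f g \) is
  semisimple.
\end{proposition}

\begin{proof}
  For \( \e=1 \), equation \eqref{eq:ricci} makes the symplectic form a
  multiple of the curvature of a real line bundle.  It is then exact,
  which is impossible.  For \( \e=-1 \) let \( d=\dim_\C M \) and
  \( L=\Lambda^dT^{1,0}M \).  The Einstein condition gives
  \( c_1(L)^d\neq0 \).  If \( \f a\neq0 \), the \( (1,0) \)-parts of the
  elements of \( \f a\otimes\C \) span a subbundle of constant positive
  rank.  If one of them vanishes at \( z \), its action on
  \( T^{1,0}_zM \) is induced by the nilpotent map \( \ad X \) on
  \( \f g\otimes\C \), so it acts as zero on \( L_z \).
  Lemma~\ref{lem:bott} gives \( c_1(L)^d=0 \), a contradiction.
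\end{proof}

\subsection{\( \e \)-quaternion K\"ahler case}

Put \( \omega_a=g(J_a\cdot,\cdot) \).  By \eqref{eq:RQ}, the Pontryagin
class \( p_1(Q) \) is represented by a non-zero multiple of
\( \sum_a\e_a\,\omega_a\wedge\omega_a \).  The \( n \)-th power of this
form is a volume form, so
\begin{equation}\label{eq:p1}
  p_1(Q)^n\neq0\quad\text{in }H^{4n}(M;\R).
\end{equation}

\begin{lemma}\label{lem:line}
  The bundle \( Q \) has no line subbundle on which
  \( \inp\cdot\cdot\leqslant0 \).
\end{lemma}

\begin{proof}
  Only the para-quaternion case needs proof.  Split \( Q \)
  orthogonally into a positive line bundle and a negative plane bundle.
  A line subbundle as in the statement projects injectively to the
  plane bundle.  Then \( Q \) is a sum of real line bundles, contrary
  to \eqref{eq:p1}.
\end{proof}

We use the twistor space \( \pi\colon\ZZ=\{J\in Q:J^2=-1\}\to M \).  It
has a complex structure, given at \( J \) by \( J \) on the horizontal
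space and by left multiplication by \( J \) on the vertical space
\( J^\perp \).  The horizontal distribution \( D \) is a holomorphic
contact structure \cite{Sal,Sw1,AC3}.  Let \( L=T^{1,0}\ZZ/D \).  As
\( \pi^*Q\cong\R\oplus L \), we have \( c_1(L)^2=\pi^*p_1(Q) \).  The
map \( \pi^* \) is injective on real cohomology.  Indeed, either the
fibres are spheres on which \( L \) has non-zero degree, or each fibre
consists of two discs.  Thus
\begin{equation}\label{eq:c1}
  c_1(L)^{2n}\neq0.
\end{equation}

Each \( X\in\f g \) lifts to the twistor space \( \widetilde\ZZ \) of
\( \widetilde M \), with horizontal part \( X \) and vertical part
\( [\mu_X,J] \).  Let \( \hat X \) be the \( (1,0) \)-part of the lift.
It is a holomorphic contact field, and we extend \( X\mapsto\hat X \)
complex linearly.  For \( J\in\widetilde\ZZ_x \) choose a non-zero
\( N\in Q_x\otimes\C \) with \( JN=-iN \).  Then \( N^2=0 \) and
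\( \ker N=T^{0,1}_J \).  The map \( J\mapsto\C N \) identifies
\( \widetilde\ZZ_x \) with an open subset of the conic of null lines in
\( Q_x\otimes\C \), and
\begin{equation}\label{eq:lift}
  \hat X(J)\in D\iff\inp{\mu_X}N=0,\qquad
  \hat X(J)=0\iff\inp{\mu_X}N=0\text{ and }NX=0.
\end{equation}

\begin{lemma}\label{lem:nilp}
  If \( X\in\f a\otimes\C \) and \( \hat X(z)=0 \), then \( \hat X \)
  acts as zero on \( L_z \).
\end{lemma}

\begin{proof}
  Let \( \lambda \) be the scalar by which it acts.  On the subspace
  \( U=\{\hat W(z):W\in\f g\otimes\C\} \) the action is induced by
  \( \ad X \), so it is nilpotent.  By transitivity \( U \) has
  codimension at most one.  If \( U\not\subset D_z \), then \( U \) maps
  onto \( L_z \) and \( \lambda=0 \).  Otherwise \( U=D_z \).  The
  non-degenerate form \( \Lambda^2D_z\to L_z \) is invariant, so the
  trace on \( D_z \) is \( n\lambda \), and again \( \lambda=0 \).
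\end{proof}

\begin{theorem}\label{thm:closed}
  A closed locally homogeneous pseudo-quaternion or para-quaternion
  K\"ahler manifold with \( \sca\neq0 \) and dimension
  \( 4n\geqslant8 \) is locally symmetric.
\end{theorem}

\begin{proof}
  We first show that \( \f g \) is semisimple.  Suppose that
  \( \f a\neq0 \).  The local flows of \( \f g \) are transitive and
  preserve \( \f a \).  So at each point some element of \( \f a \) is
  non-zero, and some element of \( \f a \) has non-zero moment map.

  Let \( k \) be the maximal rank of the evaluation maps
  \( \f a\otimes\C\to T^{1,0}_z\widetilde\ZZ \).  Let
  \( \widetilde\Sigma \) be the set of \( z \) where the rank is less
  than \( k \) or the image lies in \( D_z \).  This is a complex
  analytic set, invariant under \( \pi_1(M) \) and under the local
  flows of \( \f g \).  By \eqref{eq:lift} its defining conditions are
  algebraic on each conic.  They do not hold identically on any conic,
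  by homogeneity.  So \( \widetilde\Sigma \) meets each fibre in a
  finite set, and the local flows show that its quotient
  \( \Sigma\subset\ZZ \) is either empty or a smooth finite covering of
  \( M \).

  Suppose that \( \Sigma \) is not empty, and replace it by a
  component.  Being both analytic and smooth, it is a complex
  submanifold of dimension \( 2n \).  The fields \( \hat X \),
  \( X\in\f a\otimes\C \), are tangent to it, and by homogeneity they
  span a subbundle of constant positive rank.  Lemmas~\ref{lem:bott}
  and~\ref{lem:nilp} give \( c_1(L|_\Sigma)^{2n}=0 \).  But this class
  is the pull-back of \( p_1(Q)^n \) to a finite covering,
  contradicting \eqref{eq:p1}.

  Hence \( \Sigma \) is empty.  The same two lemmas now apply to
  \( \ZZ \) and give \( c_1(L)^{2n+2-k}=0 \).  By \eqref{eq:c1},
  \( k=1 \).  Let \( X,X'\in\f a \) with \( X\neq0 \).  On a connected
  open set where \( \hat X\notin D \), write \( \hat X'=f\hat X \).
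  Both fields preserve \( D \), so \( df \) vanishes on \( D \), and
  \( f \) is constant because \( D \) is a contact distribution.  By
  \eqref{eq:lift} and Lemma~\ref{lem:mu}(a), \( X'=fX \).  Thus
  \( \f a=\R X \).  As \( \Sigma \) is empty, \eqref{eq:lift} shows that
  \( \mu_X \) is nowhere a real multiple, zero included, of an element
  of \( \widetilde\ZZ \).  So \( \mu_X \) spans a line subbundle with
  \( \inp\cdot\cdot\leqslant0 \).  This subbundle descends to \( M \),
  contradicting Lemma~\ref{lem:line}.

  Therefore \( \f g \) is semisimple.  The Casimir element given by its
  Killing form is invariant under \( \pi_1(M) \), so \( q \) descends
  to \( M \).  By Remark~\ref{rem:null} and Lemma~\ref{lem:line},
  \( q \) is diagonalisable over \( \C \).
  Proposition~\ref{prop:casimir} completes the proof.
\end{proof}

\begin{remark}
  For definite metrics, Theorems~\ref{thm:casimir} and~\ref{thm:closed}
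  give back results of \cite{A1,AC1}.  In any signature,
  Theorem~\ref{thm:closed} reduces the search for closed complete
  locally homogeneous examples to the existence problem for compact
  quotients of the symmetric spaces of \cite{AC2}, for which see
  \cite{KMT}.
\end{remark}

\end{document}
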